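\documentclass[a4paper,10pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{nonexample}[theorem]{Non-Example}

\newcommand{\sO}{\mathsf O}
\newcommand{\sC}{\mathsf C}
\newcommand{\V}{\mathsf V}
\newcommand{\tO}{\widetilde{\mathsf O}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lab}{Lab}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Env}{Env}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Thin and thick operadic categories without a cleavage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
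\maketitle

\begin{abstract}
Markl proved that operadic categories over finite ordinals (thin) and over all finite sets (thick) describe the same operads and algebras, provided they are cloven. We determine what happens without this hypothesis. Every thin operadic category has a cloven thick counterpart. Every thick one has a thin counterpart if units are ignored. With units, it has one if and only if certain holonomy groups vanish, and a finite example shows that they need not.
\end{abstract}

\tableofcontents

\section*{Introduction}

A classical operad can be written as a sequence of objects $P(n)$, with compositions indexed by maps of finite ordinals, or as a collection of objects $P(X)$ indexed by all finite sets. Nothing is lost in passing from one form to the other. It is natural to expect the same of the operadic categories of Batanin and Markl~\cite{BM}, each of which governs one type of operads. They were defined in the first style, and Markl~\cite{M} gave a definition in the second.

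The comparison theorem \cite[Theorem~28]{M} says that the two versions form equivalent categories, and have equivalent operads and algebras, under an additional hypothesis. The categories must be {\em cloven}: bijections of cardinalities must have functorial lifts compatible with the fibers. This excludes the category $\Delta$ governing non-symmetric operads, Batanin's $k$-trees, and vines \cite[Non-Examples~11--13]{M}. For the last two, the introduction to~\cite{M} expresses doubt that thick counterparts exist. Our aim is to compare the two versions with no cleavage assumed.

\head{Terminology and notation.}
As in~\cite{M}, {\em thin\/} refers to cardinalities in finite ordinals and {\em thick\/} to cardinalities in the category $\Fin$ of all finite sets. Units are present only when mentioned. Finite sets are taken in a fixed universe, and all operadic and monoidal categories are small in a larger one.

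\head{Results and novelties.}
The results are collected in Theorem~\ref{main}. {\em Every\/} thin operadic category, unital or not, has a cloven thick counterpart with the same operads and algebras. This applies in particular to $k$-trees and vines. Conversely, every thick operadic category has a thin counterpart as long as units are ignored.

The difficulty lies in the converse with units. A thick category has in general many unit objects in one component, while a thin one may have only one. We attach {\em holonomy groups\/} to a thick category with units and call it {\em flat\/} if they are trivial. We prove that a unital thin counterpart exists {\em if and only if\/} the category is flat, and that the categories of all unital thin and of all flat thick operadic categories become equivalent once weak equivalences are inverted. Flatness is much weaker than the hypothesis of~\cite{M}; it holds, for instance, whenever the cardinality functor is faithful. It cannot be dropped: Non-Example~\ref{nonflat} contains a non-flat category with nine objects. Throughout, counterparts of unital categories are required to have equivalent operads and algebras naturally in the base monoidal category, see Definition~\ref{counterpart}.

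Let us say what is borrowed. The category underlying our thick counterpart of a thin category occurs in \cite[Theorem~43]{M}, where only order-preserving bijections are lifted. What we add there is the observation that all bijections lift. Trivial objects are due to Lack~\cite{L}, and the comparison maps in Definition~\ref{loose} to Garner, Kock and Weber~\cite{GKW}. Our path cover plays the role of the classifier of pseudomorphisms in~\cite{BKP}. Flatness, the criterion and the non-example appear to be new.

Weak operadic categories are outlined in~\cite{BKW} and studied, in the unary case, in~\cite{MT}. We keep the fiber axioms strict. Still, Non-Example~\ref{nonflat} shows that a weak notion which includes all weakly unital thick categories cannot always be strictified to the notion of~\cite{BM} without changing the operads or their algebras.

\head{Plan of the paper.}
Section~\ref{s1} sets up a framework containing both versions. Section~\ref{s2} introduces flatness, and Section~\ref{s3} treats operads and algebras. The main theorem is stated and proved in Section~\ref{s4}. The examples are in Section~\ref{s5}.

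\head{Requirements.}
All definitions used in the proofs are recalled. We assume basic facts about colored operads and the bicategorical Yoneda lemma.

\section{Loose operadic categories}\label{s1}

The following auxiliary notion lets us speak of functors between thin and thick categories. It is a nonunital variant of the lax-operadic categories of~\cite{GKW}, with invertible comparison maps.

\begin{definition}\label{loose}
A {\em loose operadic category\/} is a category $\sO$ with a functor $|\text{-}|:\sO\to\Fin$ and, for each $R\in\sO$ and $r\in|R|$, a {\em fiber functor\/} $\sO/R\to\sO$. We write $g^{-1}(r)$ for its value on $g:S\to R$, and
\[
f^g_r:(gf)^{-1}(r)\longrightarrow g^{-1}(r)
\]
for its value on a morphism $f:gf\to g$. There are also given bijections $\varepsilon_{g,r}:|g^{-1}(r)|\to|g|^{-1}(r)$, natural in $g$, which we use to identify these sets. For $Q\xrightarrow{e}T\xrightarrow{f}S\xrightarrow{g}R$, $s\in|S|$ and $r=|g|(s)$, we require
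\begin{equation}\label{ax}
(f^g_r)^{-1}(s)=f^{-1}(s),\qquad (e^{gf}_r)^{f^g_r}_s=e^f_s,\qquad
\varepsilon_{gf,r}\,\varepsilon_{f^g_r,s}=\varepsilon_{f,s}.
\end{equation}
An {\em operadic functor\/} is a functor $F$, together with natural bijections $|T|\cong|FT|$, which commutes with the fiber functors and with $\varepsilon$. It is {\em strict\/} if these bijections are identities.
\end{definition}

The thick operadic categories of \cite[Definition~1]{M} are the loose ones in which all $\varepsilon$ are identities. The thin ones are those in which all $|T|$ are ordinals and all $\varepsilon$ preserve the order. The operadic functors of~\cite{BM,M} are the strict ones.

Following \cite[Definition~2.2]{L}, we call $U\in\sO$ {\em trivial\/} if $|U|$ is a singleton and the fiber functor $\sO/U\to\sO$ is the domain functor.

\begin{definition}
A loose operadic category is {\em weakly unital\/} if all fibers of identities are trivial, each connected component contains a trivial object, and each trivial object is terminal in its component. It is {\em strictly unital\/} if, moreover, each component contains only one trivial object.
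\end{definition}

A trivial object is the fiber of its own identity. In a weakly unital category the trivial objects are therefore exactly the fibers of identities, and operadic functors between such categories preserve them. A thin category is unital in the sense of~\cite{BM,M} precisely when it is strictly unital, cf.~\cite[Proposition~2.4]{L}.

A {\em cleavage\/} of a thick category \cite[Definitions~4 and~6]{M} assigns to each $T$ and each bijection $\sigma:|T|\to X$ a {\em lift}, which is a morphism with domain $T$ lying over $\sigma$. The lifts must be functorial and compatible with the fiber functors. We understand the compatibility to include morphisms, so that $q^f_s$ is a lift whenever $q$ is. If a cloven thick category is unital in the sense of \cite[Definition~14]{M}, with chosen local terminal objects $U_c$ of cardinality $\{1\}$, we call it {\em cloven unital}. By \cite[Proposition~15]{M} it is weakly unital, and its trivial objects are the targets of the lifts starting at the $U_c$.

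A {\em quasibijection\/} in a weakly unital category is a morphism all of whose fibers are trivial. Its underlying map is a bijection.

\begin{lemma}\label{qb}
Let $q:S\to R$ be a quasibijection, $s\in|S|$ and $r=|q|(s)$. For $Q\xrightarrow{e}T\xrightarrow{f}S$,
\begin{equation}\label{post}
(qf)^{-1}(r)=f^{-1}(s),\qquad e^{qf}_r=e^f_s,\qquad \varepsilon_{qf,r}=\varepsilon_{f,s}.
\end{equation}
Quasibijections are closed under composition, under inverses when these exist, and under $q\mapsto q^g_t$. A morphism with trivial codomain is a quasibijection if and only if its domain is trivial.
\end{lemma}

\begin{proof}
If a morphism has trivial codomain $U$, its bijection $\varepsilon$ is idempotent by~\eqref{ax} with $g=\id_U$, so it is the identity. As $f^q_r$ has trivial codomain, \eqref{post} is now~\eqref{ax} with $g=q$. Thus $qf$ and $f$ have the same fibers, which settles composites and inverses. The fibers of $q^g_t$ are fibers of $q$ by~\eqref{ax}. The last claim holds by the definition of a trivial object.
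\end{proof}

\begin{definition}
A {\em cover\/} is an operadic functor $\pi:\sO'\to\sO$ which is fully faithful and surjective on objects. It is {\em unital\/} if both categories are weakly unital and each object with trivial image is trivial. A morphism of $\sO'$ is {\em vertical\/} if its image is an identity.
\end{definition}

\section{Flatness}\label{s2}

Let $\sO$ be weakly unital. To make it strictly unital we must identify the trivial objects in each component, then the fibers of morphisms out of them, and so on. These identifications form the {\em unit groupoid\/} $G(\sO)$. It is the smallest subgroupoid of $\sO$ which contains all identities and all morphisms between trivial objects, and is closed under $q\mapsto q^f_s$. By Lemma~\ref{qb} it consists of quasibijections. By minimality, an operadic functor $\sO\to\sO'$ maps $G(\sO)$ into $G(\sO')$. If $\sO$ is strictly unital, $G(\sO)$ contains only identities.

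A loop in $G(\sO)$ may come from two fibers that are equal although the axioms do not require it. We first remove such coincidences. A {\em path\/} in $\sO$ is a sequence
\[
p=(T_0)(f_1,s_1)\cdots(f_k,s_k),\qquad k\geq0,
\]
in which $f_i$ has domain $T_{i-1}$ and $T_i:=f_i^{-1}(s_i)$. It {\em starts\/} at $T_0$ and {\em ends\/} at $T_k$. Two paths are {\em equivalent\/} if they are related by a sequence of the following moves, applied anywhere in a path:
\begin{align}
(gf,r)(f^g_r,s)&\ \longleftrightarrow\ (f,s)&&\text{if } r=|g|(s),\label{P1}\\
(f,s)&\ \longleftrightarrow\ \text{no step}&&\text{if $f$ has trivial codomain.}\label{P2}
\end{align}
Equivalent paths have the same end.

The objects of the {\em path cover\/} $\tO$ are the classes $[p]$ of paths. A morphism $[p]\to[p']$ is a morphism $f$ of $\sO$ between the ends, and its fiber over $s$ is $[p(f,s)]$. Cardinalities, the maps $f^g_r$ and the bijections $\varepsilon$ are those of $\sO$. The first equation of~\eqref{ax} holds by~\eqref{P1}, and the other two are inherited. By~\eqref{P2}, a class with trivial end is trivial. Conversely, a trivial class is the fiber of its identity, so its end is trivial. Hence $\tO$ is weakly unital, and taking ends is a unital cover $\tO\to\sO$, natural in $\sO$.

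\begin{definition}
The {\em holonomy groups\/} of a weakly unital $\sO$ are the automorphism groups of the groupoid $G(\tO)$. We call $\sO$ {\em flat\/} if they are all trivial.
\end{definition}

\begin{proposition}\label{criteria}
Each of the following conditions implies that a weakly unital $\sO$ is flat.
\begin{itemize}
\item[(i)] If $T$ is the end of a path starting at a trivial object, then the only automorphism of $T$ which is a quasibijection is the identity.
\item[(ii)] The cardinality functor is faithful.
\item[(iii)] $\sO$ is a cloven unital thick category.
\end{itemize}
\end{proposition}

\begin{proof}
The functor $G(\tO)\to G(\sO)$ is faithful, so it suffices to show that $G(\sO)$ has only trivial automorphisms. The identities, together with the isomorphisms between objects $T$ as in~(i), have the closure properties defining $G(\sO)$. A nonidentity automorphism in $G(\sO)$ therefore acts on such a $T$, and this proves~(i). The set $|T|$ has at most one element, so the automorphism lies over an identity map, which proves~(ii). In~(iii) the lifts have the same closure properties. The automorphism is then the lift of an identity map, hence an identity.
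\end{proof}

\section{Operads and algebras}\label{s3}

Let $\V$ be a symmetric monoidal category. A formula in which each variable occurs once will denote a morphism out of an unordered tensor product in $\V$. We write $y_s$ for the family of variables indexed by all the relevant $s$.

An {\em $\sO$-operad\/} consists of objects $P(T)\in\V$, $T\in\sO$, and morphisms
$\mu_f:P(S)\otimes\bigotimes_{s\in|S|}P(f^{-1}(s))\to P(T)$ for $f:T\to S$, such that
\begin{equation}\label{O1}
\mu_f(\mu_g(x;y_r);z_s)=\mu_{gf}(x;\mu_{f^g_r}(y_r;z_s)).
\end{equation}
Let $c(T)\in\pi_0(\sO)$ be the component of $T$. A {\em $P$-algebra\/} consists of objects $A_c$, $c\in\pi_0(\sO)$, and morphisms
$\alpha_T:P(T)\otimes\bigotimes_{t\in|T|}A_{c(\id_T^{-1}(t))}\to A_{c(T)}$ such that
\begin{equation}\label{A1}
\alpha_T(\mu_f(x;y_s);a_t)=\alpha_S(x;\alpha_{f^{-1}(s)}(y_s;a_t)).
\end{equation}
If $\sO$ is weakly unital, a {\em unital\/} operad has in addition a morphism $\eta=\eta_U$ from the monoidal unit to $P(U)$ for each trivial $U$. For it and its algebras we require
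\begin{equation}\label{units}
\mu_!(\eta;x)=x,\qquad \mu_{\id}(x;\eta)=x,\qquad \alpha_U(\eta;a)=a,
\end{equation}
where $!$ is any morphism with trivial codomain. For unital thin categories these are the notions of~\cite{BM}. For cloven unital categories they are those of~\cite{M}, cf.~\cite[Proposition~19]{M}.

A quasibijection $q:T\to S$ acts on a unital operad by $q^*x:=\mu_q(x;\eta)$. Substituting units into \eqref{O1}--\eqref{units} gives, whenever the expressions make sense,
\begin{equation}\label{act}
\begin{aligned}
\mu_f(q^*x;y_s)&=\mu_{qf}(x;y_s),&\qquad q^*\mu_f(x;y_s)&=\mu_{fq}(x;(q^f_s)^*y_s),\\
\alpha_T(q^*x;a_t)&=\alpha_S(x;a_t),& q^*\eta&=\eta.
\end{aligned}
\end{equation}
In particular $(q'q)^*=q^*q'^*$ and $\id^*=\id$.

Let $\Op(\sO,\V)$ be the category of unital operads, and $\Pair(\sO,\V)$ the category of pairs consisting of a unital operad and one of its algebras. Both are $2$-functors of $\V$ with respect to strong symmetric monoidal functors and monoidal transformations.

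\begin{definition}\label{counterpart}
Weakly unital categories $\sO$ and $\sO'$ are {\em counterparts\/} if there are equivalences
\[
\Op(\sO',\V)\simeq\Op(\sO,\V),\qquad \Pair(\sO',\V)\simeq\Pair(\sO,\V),
\]
pseudonatural in $\V$, which commute with the projections $\Pair\to\Op$ up to an invertible modification. An operadic functor $\sO\to\sO'$ is a {\em weak equivalence\/} if restriction along it gives such equivalences.
\end{definition}

Weak equivalences clearly have the two-out-of-three property.

Let $\pi:\sO'\to\sO$ be a cover. Two objects with the same image are joined by a unique vertical morphism; we denote all these morphisms by $v$. An $\sO'$-operad is {\em equivariant\/} if it carries a contravariant functorial action $v^\sharp$ of the vertical morphisms such that
\begin{equation}\label{equi}
v^\sharp\mu_{f''}(x;y_s)=\mu_{f'}(v^\sharp x;v^\sharp y_s)\quad\text{whenever } \pi f'=\pi f''.
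\end{equation}
In the unital case we also ask that $v^\sharp\eta=\eta$. Morphisms must commute with the action, and algebras must satisfy $\alpha(v^\sharp x;a_t)=\alpha(x;a_t)$.

\begin{proposition}\label{descent}
Restriction along a cover $\pi:\sO'\to\sO$ is an equivalence from $\sO$-operads to equivariant $\sO'$-operads, and likewise for pairs. Corresponding operads have isomorphic categories of algebras.

If $\pi$ is unital, the same holds with units. Moreover, each unital $\sO'$-operad is equivariant in exactly one way, and $\pi$ is a weak equivalence.
\end{proposition}

\begin{proof}
On a restricted operad $\pi^*P$ we let the vertical morphisms act as identities. Equivariance of a morphism between restricted operads, or of an algebra for one, says that its component at $T'$ depends only on $\pi T'$. As $\pi$ is bijective on connected components, restriction is fully faithful and induces isomorphisms of the categories of algebras.

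Let $P'$ be equivariant. Choose an object $\hat T$ over each $T$ and let $\hat f:\hat T\to\hat S$ lie over $f$. Put $P(T):=P'(\hat T)$ and $\mu_f(x;y_s):=\mu_{\hat f}(x;v^\sharp y_s)$, and in the unital case $\eta_U:=\eta_{\hat U}$. By~\eqref{equi}, the isomorphisms $v^\sharp:P(\pi T')\to P'(T')$ identify the operations of $\pi^*P$ with those of $P'$. Every chain of morphisms of $\sO$ lifts to $\sO'$, so $P$ satisfies the axioms. This proves essential surjectivity.

Now let $\pi$ and $P'$ be unital. The fibers of a vertical morphism lie over fibers of an identity, so vertical morphisms are quasibijections. If $\pi f'=\pi f''$, then $f''v=vf'$ and the morphisms $v^{f''}_s$ are vertical. Hence \eqref{act} shows that $v^\sharp:=v^*$ satisfies~\eqref{equi}, preserves units, and makes all algebras equivariant. All morphisms of unital operads commute with it. It is the only possible action, since \eqref{equi} with $f'=v$, $f''=\id$ and $y_s=\eta$ reads $v^\sharp x=v^*x$.
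\end{proof}

\section{The equivalences}\label{s4}

We can now state the main result.

\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
\item[(i)] To every thin operadic category $\sO$ there is functorially associated a cloven thick one, $\Lab\sO$. Its category of operads in the sense of~\cite{M} is naturally equivalent to that of $\sO$, and corresponding operads have isomorphic categories of algebras. If $\sO$ is unital, then $\Lab\sO$ is cloven unital and the same holds for unital operads.
\item[(ii)] Every thick operadic category is isomorphic, as a loose one, to a thin operadic category. The two have the same nonunital operads and algebras.
\item[(iii)] For a weakly unital thick operadic category $\sO$ the following are equivalent:
\begin{itemize}
\item[(a)] $\sO$ is flat,
\item[(b)] $\sO$ has a unital thin counterpart,
\item[(c)] $\sO$ has a cloven unital thick counterpart.
\end{itemize}
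\item[(iv)] The functor $\Lab$, from unital thin to flat thick operadic categories, both with strict functors, becomes an equivalence after inverting the weak equivalences.
\item[(v)] There is a finite weakly unital thick operadic category which is not flat.
\end{itemize}
\end{theorem}

We first construct the labelling and prove (i) and~(ii). Proposition~\ref{quotient} then shows that flatness is sufficient in~(iii), and Proposition~\ref{rectify} that it is necessary. Part~(v) is Non-Example~\ref{nonflat}.

\head{The labelling.}
Let $\sO$ be loose. The objects of $\Lab\sO$ are the pairs $(T,\lambda)$, where $T\in\sO$ and $\lambda:X\to|T|$ is a bijection from a finite set. The cardinality of such a pair is $X$. A morphism $(T,\lambda)\to(S,\kappa)$ is a morphism $f:T\to S$, with underlying map $\kappa^{-1}|f|\lambda$. Its fiber over $y$ is $f^{-1}(\kappa y)$, labelled by the restriction of $\lambda$ to the preimage of $y$. The maps between fibers are those of~$\sO$. By the last equation of~\eqref{ax}, restricting a labelling in two steps or in one gives the same result. So $\Lab\sO$ is a thick operadic category.

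Similarly, the objects of $\Ord\sO$ are the objects $T\in\sO$ with a linear order on $|T|$. Fibers carry the induced order, and the cardinality is the ordinal isomorphic to $|T|$. This is a thin operadic category.

Both constructions turn operadic functors into strict ones. The projections $\Lab\sO\to\sO$ and $\Ord\sO\to\sO$ are natural covers, unital if $\sO$ is weakly unital. Since a singleton has only one order, $\Ord\sO$ is strictly unital if $\sO$ is.

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
Define the lift of a bijection $\sigma:X\to X'$ at $(T,\lambda)$ to be
\[
\id_T:(T,\lambda)\longrightarrow(T,\lambda\sigma^{-1}).
\]
This is functorial, and the lifts are exactly the vertical morphisms of the cover $\Lab\sO\to\sO$. Two morphisms that differ by lifts have the same image in $\sO$. Their corresponding fibers are thus joined by a vertical morphism, which is the lift of the induced bijection of preimages. Also $v^f_s$ is vertical whenever $v$ is. So we have a cleavage.

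If $\sO$ is thin and unital, label each of its trivial objects by $\{1\}$. The resulting objects are local terminal and trivial, and they include every fiber of an identity over the element~$1$. This is \cite[Definition~14]{M}.

The operads and algebras of \cite[Definitions~17 and~24]{M} are by definition those with a compatible action of the lifts, that is, the equivariant ones. In \cite[Definition~18]{M} the units are given at the chosen local terminal objects and are transported to the other trivial objects by this action, so the unital notions agree too. Part~(i) now follows from Proposition~\ref{descent}.

For~(ii), choose a linear order on the union of the sets $|T|$, $T\in\sO$, and replace each $|T|$ by the ordinal isomorphic to it. Inclusions of subsets preserve the order, so the result is thin.
\end{proof}

The thin category obtained in~(ii) has as many trivial objects as the original one, so it is not unital in general.

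\head{The quotient.}
Flatness is what allows us to merge the trivial objects.

\begin{proposition}\label{quotient}
Let $\sC$ be weakly unital, and suppose that all automorphisms in $G=G(\sC)$ are identities. Then there is a unital cover $\sC\to\sC/G$ with $\sC/G$ strictly unital. Every operadic functor from $\sC$ to a strictly unital category factorizes uniquely through it.
\end{proposition}

\begin{proof}
The objects of $\sC/G$ are the connected components of $G$. Two objects of one component are joined by exactly one morphism of $G$. Transport along these morphisms identifies, in a transitive way, the sets $\sC(T,S)$ as $T$ and $S$ range over two given components. It likewise identifies the sets $|T|$. We obtain a category $\sC/G$ with a cardinality functor, and a fully faithful functor $\sC\to\sC/G$ which is surjective on objects.

We claim that the fiber structure descends. Let $T\xrightarrow{f}S\xrightarrow{g}R$ be given, and let $q:T'\to T$, $q':S'\to S$ and $q'':R\to R'$ be in $G$. Put $f':=q'^{-1}fq$, $g':=q''gq'$ and $r':=|q''|(r)$. By~\eqref{post}, $g'^{-1}(r')=(gq')^{-1}(r)$. This object is joined to $g^{-1}(r)$ by the morphism $(q')^g_r$ of $G$, compatibly with $\varepsilon$ by \eqref{post} and naturality. Furthermore,
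\[
(q')^g_r\circ(f')^{g'}_{r'}=(q'f')^g_r=(fq)^g_r=f^g_r\circ q^{gf}_r,
\]
so $(f')^{g'}_{r'}$ and $f^g_r$ have the same image. This proves the claim. The axioms hold in $\sC/G$ because chains of morphisms lift to $\sC$.

The image of a trivial object is trivial and local terminal. A trivial object of $\sC/G$ is a fiber of an identity, so it is such an image. Hence $\sC/G$ is strictly unital. If $T$ has trivial image, $G$ contains a morphism from $T$ to a trivial object, so $T$ is trivial by Lemma~\ref{qb}. Finally, an operadic functor to a strictly unital category sends $G$ to identities, and therefore descends.
\end{proof}

For a flat $\sO$ put $Q\sO:=\tO/G(\tO)$. This is functorial, and we have natural unital covers
\begin{equation}\label{zigzag}
\sO\longleftarrow\tO\longrightarrow Q\sO\longleftarrow\Ord Q\sO .
\end{equation}

\head{Normal forms.}
For the converse we must recover information about $\sO$ from its operads and algebras. We use the standard device of presenting operads as algebras for a colored operad, cf.~\cite{BeM}. Let $H=H(\sO)$ be the colored operad in sets with generators $\mu_f,\eta_U,\alpha_T$ and relations \eqref{O1}--\eqref{units}. It has {\em object colors\/} $T\in\sO$ and {\em component colors\/} $c\in\pi_0(\sO)$, and its algebras in $\V$ form the category $\Pair(\sO,\V)$.

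{\em Normal terms\/} are defined inductively. Those of an object color are $\eta$ and $\mu_f(x;t_s)$, where $x$ is a variable and the $t_s$ are normal. Those of a component color are the variables and $\alpha_T(x;b_t)$, where $x$ is a variable and the $b_t$ are normal. For object colors this is the usual inductive description of a free monoid, taken in Lack's skew monoidal category of collections~\cite{L}.

\begin{lemma}\label{normal}
Each operation of $H$ is represented by exactly one normal term.
\end{lemma}

\begin{proof}
On the normal terms in a given colored set of variables, define operations by recursion on the first argument:
\begin{align*}
\bar\mu_f(\eta;z)&:=z,&\bar\mu_f(\mu_g(x;t_r);z_s)&:=\mu_{gf}(x;\bar\mu_{f^g_r}(t_r;z_s)),\\
\bar\alpha(\eta;a)&:=a,&\bar\alpha(\mu_g(x;t_r);a_s)&:=\alpha_R(x;\bar\alpha(t_r;a_s)),
\end{align*}
where $R$ is the codomain of $g$. We check by induction on $t$ that
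\[
\bar\mu_e(\bar\mu_f(t;y_s);z)=\bar\mu_{fe}(t;\bar\mu_{e^f_s}(y_s;z)).
\]
If $t=\eta$, then $f$ has trivial codomain, $e^f_s=e$, and both sides are $\bar\mu_e(y;z)$. If $t=\mu_g(x;t_r)$, both sides have the form $\mu_{gfe}(x;-)$, with $r$th arguments
\[
\bar\mu_{e^{gf}_r}(\bar\mu_{f^g_r}(t_r;y_s);z)\quad\text{and}\quad
\bar\mu_{(fe)^g_r}(t_r;\bar\mu_{e^f_s}(y_s;z)).
\]
These agree by induction, by $(fe)^g_r=f^g_re^{gf}_r$, and by~\eqref{ax}. The two sides of~\eqref{A1} are both $\bar\alpha(y;a)$ for $t=\eta$. For $t=\mu_g(x;t_r)$ they have the form $\alpha_R(x;-)$, and their $r$th arguments are the two sides of~\eqref{A1} for $t_r$ and $f^g_r$. The equation $\bar\mu_{\id}(t;\eta)=t$ follows by induction from $\id^g_r=\id$. The other two equations of~\eqref{units} hold by definition.

So the normal terms form an $H$-algebra. Evaluate terms in it, sending a variable $x$ of an object color to $\mu_\id(x;\eta)$ and any other variable to itself. Each term equals its value modulo the relations, because each step of the recursion is a relation. Each normal term is its own value, by induction. This gives existence and uniqueness.
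\end{proof}

In particular, the only operations with an object color as output and no input are the $\eta_U$. Those with one input are the $q^*$, each for a unique quasibijection $q$.

A normal term of a component color is a rooted tree, whose vertices are its variables of object colors. The {\em shape\/} of an operation $t$ with output $T$ is the tree given by the normal form of $\alpha_T(t;a)$; its leaves are indexed by $|T|$. The shape of $\eta$ is a bare edge. The shape of $\mu_f(x;t_s)$ has root $x$, and its $s$th branch is the shape of $t_s$. Hence, if the shape of $t$ consists of a root $x$ with one vertex $y_s$ on each input, and has no other vertex, then
\begin{equation}\label{two}
t=\mu_h(x;\kappa_s^*y_s)
\end{equation}
for a unique morphism $h$ and unique quasibijections $\kappa_s$.

\head{The comparison functor.}
We show that counterparts are always related by a functor defined on the path cover.

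\begin{proposition}\label{rectify}
If weakly unital categories $\sO$ and $\sO'$ are counterparts, there is a weak equivalence $D:\tO\to\sO'$ which is injective on parallel quasibijections.
\end{proposition}

\begin{proof}
{\em Step 1: an equivalence of colored operads.}
Put $H:=H(\sO)$ and $H':=H(\sO')$. The $2$-functor $\Pair(\sO,-)$ is represented, up to equivalence, by the symmetric monoidal envelope $\Env H$, whose objects are lists of colors. The $2$-functor $\Op(\sO,-)$ is represented by its full subcategory of lists of object colors. The Yoneda lemma gives a symmetric monoidal equivalence $\Env H\simeq\Env H'$ which restricts, up to isomorphism, to an equivalence of these subcategories.

Isomorphic lists have the same length. The lists of length one are therefore the objects isomorphic neither to the unit nor to a product of two non-unit objects. So the equivalence induces a fully faithful, essentially surjective map of colored operads $\Phi:H\to H'$. No object color is isomorphic to a component color, so $\Phi$ preserves the two kinds of colors.

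\smallskip
{\em Step 2: the images of the generators.}
The operation $\Phi\alpha_T$ has exactly one input of an object color. By Lemma~\ref{normal} it is $\alpha_{\Phi T}$, up to a bijection $|T|\cong|\Phi T|$ by which we identify these sets. As $\Phi$ preserves composition, it then preserves shapes. For trivial $U$, the operation $\Phi\eta_U$ has no input, so $\Phi U$ is trivial and $\Phi\eta_U=\eta_{\Phi U}$. By~\eqref{two},
\begin{equation}\label{Phimu}
\Phi\mu_f=\mu_{\Phi f}(x;\theta_{f,s}^*y_s)
\end{equation}
for a unique morphism $\Phi f:\Phi T\to\Phi S$ and unique quasibijections
\[
\theta_{f,s}:(\Phi f)^{-1}(s)\longrightarrow\Phi(f^{-1}(s)).
\]
Comparing the leaves of the shapes, we see that $|\Phi f|=|f|$ and that $|\theta_{f,s}|$ is the identity of $|f|^{-1}(s)$.

If $q$ is a quasibijection, each $\theta_{q,s}$ has trivial codomain, hence trivial domain. So $\Phi q$ is a quasibijection and $\Phi(q^*)=(\Phi q)^*$. Thus $\Phi$ is an equivalence between the categories of quasibijections of $\sO$ and $\sO'$.

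We claim that each $\theta_{f,s}$ is invertible. Choose objects $K_s\in\sO$ and invertible quasibijections $\rho_s:(\Phi f)^{-1}(s)\to\Phi K_s$. There are quasibijections $\tau_s:K_s\to f^{-1}(s)$ with $\theta_{f,s}=\Phi\tau_s\circ\rho_s$. By fullness and~\eqref{two},
\begin{equation}\label{rho}
\mu_{\Phi f}(x;\rho_s^*y_s)=\Phi\big(\mu_h(x;\kappa_s^*y_s)\big)
\end{equation}
for some $h:T\to S$ and quasibijections $\kappa_s:h^{-1}(s)\to K_s$. Composing with the operations $\Phi(\tau_s^*)$ gives $\Phi\mu_f=\Phi(\mu_h(x;(\tau_s\kappa_s)^*y_s))$. By faithfulness and Lemma~\ref{normal}, $h=f$ and $\tau_s\kappa_s=\id$. Now \eqref{Phimu} and~\eqref{rho} give $\rho_s=\Phi\kappa_s\circ\theta_{f,s}$. Hence $\rho_s^{-1}\circ\Phi\kappa_s$ is a two-sided inverse of~$\theta_{f,s}$.

\smallskip
{\em Step 3: the images of the relations.}
Write $f_r$ for $f^g_r$. By \eqref{O1} and~\eqref{act}, the images under $\Phi$ of the two sides of~\eqref{O1} have the normal forms
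\begin{gather*}
\mu_{\Phi g\,\Phi f}\Big(x;\ \mu_{\theta_{g,r}\circ(\Phi f)^{\Phi g}_r}\big(y_r;\theta_{f,s}^*z_s\big)\Big),\\
\mu_{\Phi(gf)}\Big(x;\ \mu_{\Phi(f_r)\circ\theta_{gf,r}}\big(y_r;(\theta_{f_r,s}\circ(\theta_{gf,r})^{\Phi(f_r)}_s)^*z_s\big)\Big).
\end{gather*}
By Lemma~\ref{normal}, $\Phi(gf)=\Phi g\,\Phi f$ and
\begin{align}
\Phi(f_r)\circ\theta_{gf,r}&=\theta_{g,r}\circ(\Phi f)^{\Phi g}_r,\label{C1}\\
\theta_{f_r,s}\circ(\theta_{gf,r})^{\Phi(f_r)}_s&=\theta_{f,s}.\label{C2}
\end{align}
The first equation of~\eqref{units} shows in the same way that $\theta_{f,s}=\id$ if $f$ has trivial codomain.

\smallskip
{\em Step 4: the functor.}
For a path $p$ ending at $T$ we define an object $D_p\in\sO'$ and an invertible quasibijection $\theta_p:D_p\to\Phi T$. For the path $(T)$ take $\Phi T$ and the identity, and continue by
\[
D_{p(f,s)}:=(\Phi f\circ\theta_p)^{-1}(s),\qquad
\theta_{p(f,s)}:=\theta_{f,s}\circ(\theta_p)^{\Phi f}_s .
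\]
A step whose morphism has trivial codomain changes neither $D_p$ nor $\theta_p$, so move~\eqref{P2} has no effect. For move~\eqref{P1} put $p_1:=p(gf,r)$. By~\eqref{C1},
\begin{equation}\label{key}
\Phi(f_r)\circ\theta_{p_1}=\theta_{g,r}\circ(\Phi f\circ\theta_p)^{\Phi g}_r.
\end{equation}
Taking fibers over $s$ and using \eqref{post} and~\eqref{ax}, we get $D_{p_1(f_r,s)}=D_{p(f,s)}$. Moreover,
\begin{align*}
\theta_{p_1(f_r,s)}
&=\theta_{f_r,s}\circ(\theta_{gf,r})^{\Phi(f_r)}_s\circ
\big((\theta_p)^{\Phi(gf)}_r\big)^{\Phi(f_r)\circ\theta_{gf,r}}_s\\
&=\theta_{f,s}\circ\big((\theta_p)^{\Phi g\,\Phi f}_r\big)^{(\Phi f)^{\Phi g}_r}_s
=\theta_{f,s}\circ(\theta_p)^{\Phi f}_s=\theta_{p(f,s)}.
\end{align*}
The first equality is the functoriality of fibers, the second uses \eqref{C2}, \eqref{C1} and~\eqref{post}, and the third is~\eqref{ax}. Thus $D_p$ and $\theta_p$ depend only on $[p]$.

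Put $D[p]:=D_p$ and $Df:=\theta_{p'}^{-1}\circ\Phi f\circ\theta_p$ for $f:[p]\to[p']$. Compare the cardinalities by the bijections $|\theta_p|^{-1}$; these are natural and compatible with $\varepsilon$ by Step~2. By~\eqref{post}, $(Df)^{-1}(s)=D_{p(f,s)}$, so $D$ preserves fibers. For $g:[p']\to[p'']$, the right-hand side of~\eqref{key} equals
\[
\theta_{g,r}\circ(\theta_{p'})^{\Phi g}_r\circ(Df)^{\Phi g\circ\theta_{p'}}_r
=\theta_{p'(g,r)}\circ(Df)^{Dg}_r,
\]
by~\eqref{post} and $\Phi g\circ\theta_{p'}=\theta_{p''}\circ Dg$. This says that $D(f^g_r)=(Df)^{Dg}_r$. So $D$ is operadic. It is injective on parallel quasibijections because $\Phi$ is.

Finally, \eqref{act} gives
\[
\theta_p^*\,\mu_{\Phi f}(x;\theta_{f,s}^*y_s)=\mu_{Df}(\theta_{p'}^*x;\theta_{p(f,s)}^*y_s),
\]
together with the compatibility of $\theta_p^*$ with $\eta$ and $\alpha$. The maps $\theta_p^*$ therefore form a natural isomorphism $\pi^*\Phi^*\cong D^*$, where $\pi:\tO\to\sO$ is the projection. Both $\pi^*$ and $\Phi^*$ are equivalences, so $D$ is a weak equivalence.
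\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii) and (iv)]
If $\sO$ is flat, the functors in~\eqref{zigzag} are weak equivalences by Proposition~\ref{descent}, and $\Ord Q\sO$ is thin and unital. So (a) implies~(b).

Let $\sO'$ be a unital thin counterpart of $\sO$, and take $D:\tO\to\sO'$ from Proposition~\ref{rectify}. An automorphism $q$ in $G(\tO)$ is a quasibijection, and $Dq$ lies in $G(\sO')$, which contains only identities. Hence $q$ is an identity, and (b) implies~(a).

By~(i), (b) implies~(c). A cloven unital category is flat by Proposition~\ref{criteria}, so it has a unital thin counterpart. Being counterparts is transitive, so (c) implies~(b).

For~(iv), note that $\Lab$ takes values in flat categories by (i) and Proposition~\ref{criteria}. The inverse is induced by $\Ord Q$. Both functors preserve weak equivalences, by the naturality of the covers and two-out-of-three. For a flat thick $\sO$ we have the natural strict functors
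\[
\sO\longrightarrow\Lab\sO\longleftarrow\Lab\tO\longrightarrow\Lab Q\sO\longleftarrow\Lab\Ord Q\sO .
\]
The first is the section $T\mapsto(T,\id)$ of the projection, and the others come from~\eqref{zigzag}. For a unital thin $\sC$, the composite cover $\widetilde{\Lab\sC}\to\sC$ factorizes through $Q\Lab\sC$ by Proposition~\ref{quotient}. This gives the first of the natural strict functors
\[
\Ord Q\Lab\sC\longrightarrow\Ord\sC\longleftarrow\sC .
\]
The second is the section of the projection given by the standard orders. All these functors are weak equivalences by two-out-of-three. After localization, both composites of $\Lab$ and $\Ord Q$ are therefore isomorphic to the identities.
\end{proof}

\section{Trees, vines and a non-flat category}\label{s5}

\begin{example}
For the category $\Omega_k$ of $k$-trees, the objects of $\Lab\Omega_k$ are $k$-trees whose top-level vertices are labelled by the elements of a finite set. For vines we get vines with labelled endpoints. Both are cloven unital thick counterparts of the original categories. The obstruction of \cite[Non-Example~13]{M}, that the projection from the braid group to the symmetric group does not split, disappears. Indeed, a nonidentity permutation lifts to the trivial braid between two {\em different\/} objects.
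\end{example}

\begin{example}
The category $\Lab\Delta$ consists of finite linearly ordered sets and order-preserving maps, and the cleavage transports orders. Reversing all orders is a strict automorphism of it, while the only strict endofunctor of $\Delta$ is the identity. So $\Lab$ is not full, and the localization in Theorem~\ref{main}(iv) cannot be omitted.
\end{example}

\begin{nonexample}\label{nonflat}
We construct a weakly unital thick category $\sC$ which is not flat. It has two components.

The first has an object $B_z$ of cardinality $\{z\}$ for each singleton $\{z\}$, and an object $E$ of cardinality $\emptyset$. Each of its objects has exactly one morphism to each $B_z$. The endomorphisms of $E$ form a group $\{1,\gamma\}$ of order two, and there are no other morphisms.

The second has an object $W_z$ of cardinality $\{z\}$ for each singleton $\{z\}$, and five more objects,
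\[
|X|=|Z|=\{1,2\},\qquad |Y|=\{0,1,2\},\qquad |F_1|=\{0,1\},\qquad |F_2|=\{0,2\}.
\]
Its morphisms are the following maps of sets, where $i,j\in\{1,2\}$:
\begin{itemize}
\item[--] the {\em collapses}: for each object $T$ of this component, the maps $T\to W_z$ and the constant maps $T\to F_i$ with value $i$;
\item[--] the bijections $F_i\to F_j$ fixing $0$, and the identities of $X$, $Y$ and $Z$;
\item[--] the inclusion $f:X\to Y$, the maps $g_i:Y\to Z$ which fix $1,2$ and send $0$ to $i$, and the map $b:=g_1f=g_2f$.
\end{itemize}
A composite involving a collapse is a collapse, and the remaining maps are closed under composition. So $\sC$ is a category.

Put $\chi(W_2):=\gamma$ and $\chi(T):=1$ for all other objects. For $T\xrightarrow{e}S\xrightarrow{h}R$ and $r\in|R|$ we distinguish three types of pairs $(h,r)$.
\begin{itemize}
\item[(A)] If $R=B_z$, or if $h$ is a collapse with value $r$, put $h^{-1}(r):=S$ and $e^h_r:=e$.
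\item[(B)] If $r$ is not in the image of $|h|$, put $h^{-1}(r):=E$ and $e^h_r:=\chi(S)\chi(T)^{-1}$.
\item[(C)] Otherwise $|h|^{-1}(r)$ is $\{0\}$, $\{i\}$ or $\{0,i\}$, and $h^{-1}(r)$ is $B_0$, $W_i$ or $F_i$, respectively. In the first two cases $e^h_r$ is the unique morphism to a local terminal object. The third occurs only for $(h,r)=(g_i,i)$. There $e$ is $\id_Y$, which goes to the identity, or $f$, which goes to the collapse $\varphi_i:W_i\to F_i$.
\end{itemize}
In type~(C) the morphisms exist, since $(he)^{-1}(r)$ and $h^{-1}(r)$ both lie in the first component if $r=0$, and in the second otherwise. The rules are functorial. For types (A) and~(B) this holds because $(he,r)$ has the same type as $(h,r)$. For type~(C) it holds because a morphism into $h^{-1}(r)$ is determined by its domain and its underlying map. The objects $B_z$ and $W_z$ are trivial by~(A), and all fibers of identities are among them.

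It remains to verify~\eqref{ax}, in the form
\[
(e^h_r)^{-1}(s)=e^{-1}(s),\qquad (d^{he}_r)^{e^h_r}_s=d^e_s,\qquad r=|h|(s).
\]
Here $(h,r)$ cannot be of type~(B), and for type~(A) there is nothing to prove. Let it be of type~(C). If $h$ is an identity or a bijection $F_i\to F_j$, then $h^{-1}(r)$ is trivial, and the equations say that $(he)^{-1}(r)=e^{-1}(s)$ and $d^{he}_r=d^e_s$. They hold because composition with $h$ changes neither types nor preimages.

Otherwise $h$ is $f$, $b$ or $g_i$, so $S$ is $X$ or $Y$. The only nonidentity morphism into either of these objects is $f$. For $e=\id$, both sides of the first equation are $W_s$, or $B_0$ if $s=0$. For $e=f$ and $h=g_i$, both sides are $W_s$, or $E$ if $s=0$. In the second equation either $d$ is an identity, and so are both sides, or $e$ is an identity, and the two sides are parallel morphisms to a local terminal object.

So $\sC$ is a weakly unital thick operadic category. It has exactly one trivial object for each component and each singleton, and it satisfies \cite[Definition~14]{M} with the chosen objects $B_1$ and~$W_1$.

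We now exhibit a nontrivial holonomy. The paths $p_i:=(X)(b,i)$ end at $W_i$. Since $b=g_if$ and $\varphi_i=f^{g_i}_i$, move~\eqref{P1} gives
\[
[p_1(\varphi_1,0)]=[(X)(f,0)]=[p_2(\varphi_2,0)].
\]
Let $w:W_1\to W_2$ and $k:F_1\to F_2$ be the bijections, so that $\varphi_2w=k\varphi_1$. The codomain $B_0$ of $(\varphi_1)^k_0$ is trivial, so moves \eqref{P2} and~\eqref{P1} give
\[
[p_1(\varphi_2w,0)]=[p_1(k\varphi_1,0)((\varphi_1)^k_0,0)]=[p_1(\varphi_1,0)].
\]
The morphism $w:[p_1]\to[p_2]$ joins trivial objects of $\widetilde{\sC}$. Therefore
\[
w^{\varphi_2}_0:[p_1(\varphi_2w,0)]\longrightarrow[p_2(\varphi_2,0)]
\]
belongs to $G(\widetilde{\sC})$, and it is an automorphism of $[(X)(f,0)]$. By~(B) it equals $\chi(W_2)\chi(W_1)^{-1}=\gamma\neq1$.

Hence $\sC$ is not flat. By Theorem~\ref{main}(iii) it has neither a unital thin nor a cloven unital thick counterpart. The argument uses only the nine objects $B_0,E,W_1,W_2,F_1,F_2,X,Y,Z$. They span a finite weakly unital full subcategory closed under fibers, and this proves Theorem~\ref{main}(v).
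\end{nonexample}

\end{document}
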